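\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{A power saving for the rendezvous times\\ of synchronizing automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that in every synchronizing automaton with $n$ states, some $k$
states are merged by a word of length $O(k^8n^{2-1/k}\log^5n)$ whenever
$k\le n$ is a power of two. The bounds in the literature are quadratic in
$n$ already for $k=3$.
\end{abstract}

\section{Background and overview}
\label{intro}

By an \emph{automaton} $\A$ we mean a finite set $Q$ of states on which each
letter of a finite alphabet acts as a totally defined map. Words act from
left to right. We write $qw$ for the image of a state $q$ under a word $w$,
and $Sw$ for the image of a set $S\subseteq Q$. The sets
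$qw^{-1}=\{p\in Q\mid pw=q\}$ are the \emph{fibres} of $w$. The word $w$
\emph{merges} $S$ if $|Sw|=1$. If some word merges $Q$, then $\A$ is
\emph{synchronizing}, and the least length of such a word is the
\emph{reset length} of $\A$.

The \v{C}ern\'y conjecture asserts that the reset length of an $n$-state
synchronizing automaton is at most $(n-1)^2$, the value attained
in~\cite{Ce64}. Ananichev, Gusev, and Volkov~\cite{AGV} found experimentally
that very few automata come close to this value, and they traced the slowness
of their examples to digraphs with large exponent. The general upper bounds
remain far from the examples. The bound $(n^3-n)/6$ of Pin and
Frankl~\cite{Pi83,Fr82} was lowered by Szyku\l a~\cite{Sz18} and
Shitov~\cite{Sh19}, and the latest in a series of further improvements, due
to Wang and Dong~\cite{WD26}, is $0.111n^3$ for large $n$.

The cube arises because a reset word is assembled from about $n$ mergers, and
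a single merger is only known to cost $O(n^2)$ letters. This difficulty is
present even when we may choose which states to merge. For $2\le k\le n$, the
\emph{$k$-set rendezvous time} $T_k(\A)$ is the least length of a word that
merges some set of $k$ states. Thus $T_2(\A)=1$, while $T_n(\A)$ is the reset
length. Gonze and Jungers~\cite{GJ16} proved that
$T_3(\A)\le0.1545n^2+O(n)$. Behague and Johnson~\cite{BJ22} improved the
constants in the obvious quadratic bounds for larger $k$; see
also~\cite{Su26} for $k=4$. The known lower bounds for fixed $k$ are linear,
see, e.g.,~\cite{Zh26}, and the bound $O(kn)$ is conjectured in the
survey~\cite{Sz26}. To the best of our knowledge, no subquadratic bound has
been published for any $k\ge3$. We save a power of $n$ for every $k$.

\begin{theorem}
\label{main}
There is an absolute constant $C$ such that, for every synchronizing
automaton $\A$ with $n$ states and every power of two $k$ with $2\le k\le n$,
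$$T_k(\A)\le Ck^8\,n^{2-1/k}\log^5n.$$
\end{theorem}

The alphabet is arbitrary. Up to logarithmic factors, four states can be
merged in $n^{7/4}$ steps and eight states in $n^{15/8}$ steps. The bound
stays subquadratic up to $k$ of order $\log n/\log\log n$. It does not improve
the cubic bound on the reset length; Section~\ref{limits} explains where the
method stops.

Section~\ref{pairs} shows that if some pair of states is slow to merge, then
every short word sends many pairs to pairs that can be merged reasonably fast.
Section~\ref{words} uses these pairs to nearly double the size of a fibre, at
the price of passing from words of length $T$ to words of length about
$n\sqrt T$.

Several ingredients come from earlier work. The linear algebra argument is
classical, see~\cite{Ka03,Sz26}. Endomorphisms of graphs with smallest image
are a standard tool for non-synchronizing monoids~\cite{ACS17}, and
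Lemma~\ref{lifting} below is a relative of \cite[Lemma~2.4]{WD26}, which deals
with partitions. Graphs of quickly mergeable pairs in images of short words
are studied in~\cite{WD26} and in the work of Gu and of Hong cited there. The
quantity that we double is the synchronizing probability function of
Jungers~\cite{Ju12}, which was linked to $T_3$ in~\cite{GJ16}.

\section{Preliminaries}
\label{preliminaries}

From now on, $\A$ is a synchronizing automaton with $n\ge2$ states. It is
\emph{strongly connected} if every state can be sent to every other state; a
word of length less than $n$ then suffices. We write $\log$ for the binary
logarithm and put
$$\lambda=\lfloor\log n\rfloor+1,\qquad h=100\lambda.$$
Note that $\lambda\ge2$ and $\ln n<\lambda$.

A \emph{pair} is a set of one or two states. The \emph{merging distance}
$d(e)$ of a pair $e$ is the least length of a word that merges $e$. A shortest
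such word never takes $e$ through the same pair twice, so $d(e)<n^2/2$. For
every word $w$ we have
\begin{equation}
\label{lipschitz}
d(ew)\ge d(e)-|w|.
\end{equation}
There is no similar inequality in the other direction: a single letter may
increase the merging distance a great deal.

Words act linearly on $\mathbb{R}^Q$. For a vector $\nu$, let $\nu(S)$ be the
sum of its entries over $S$, and define $\nu w$ by
$(\nu w)(q)=\nu(qw^{-1})$. The spaces spanned by $\{\nu x\mid|x|\le j\}$,
$j=0,1,\dots$, grow strictly until they stabilize. This gives the following
well-known fact.

\begin{lemma}[{\mdseries see \cite{Ka03,Sz26}}]
\label{linear}
If a linear functional vanishes on $\nu x$ for all words $x$ with $|x|<n$,
then it vanishes on $\nu x$ for all words $x$.
\end{lemma}

The \emph{synchronizing probability function}~\cite{Ju12} is
$$s(T)=\min_\mu\ \max\{\mu(qw^{-1})\mid q\in Q,\ |w|\le T\},$$
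where $\mu$ ranges over the probability distributions on $Q$. It is
non-decreasing, and $s(0)=1/n$. The minimax theorem gives its dual
description.

\begin{lemma}[{\mdseries\cite{Ju12}}]
\label{minimax}
For every $T$, one can choose at random a word $w$ with $|w|\le T$ together
with a state $q$ so that, for each $p\in Q$, the equality $pw=q$ has
probability at least $s(T)$.
\end{lemma}

\section{Merging distances vs short words}
\label{pairs}

We first show that no word, however long, lifts all merging distances that
exceed a given threshold well above that threshold.

\begin{lemma}
\label{lifting}
Let $t\ge0$, and suppose that some pair has merging distance greater than $t$.
Then for every word $w$ there is a pair $e$ with $d(e)>t$ and $d(ew)\le t+n$.
\end{lemma}

\begin{proof}
Suppose that $w$ is a counterexample. Let $G$ be the graph on $Q$ whose edges
are the pairs $e$ with $d(e)>t$. By~\eqref{lipschitz}, each word $wx$ with
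$|x|<n$ sends edges to edges, that is, acts as an endomorphism of $G$.

Among all endomorphisms of $G$, whether or not they are induced by words,
choose one, $\rho$, with smallest image $H$. Since $G$ has an edge, $|H|\ge2$.
If $|x|<n$, then $\rho wx\rho$ is an endomorphism whose image lies in $H$. By
minimality, $wx\rho$ permutes $H$.

Fix $p\in H$, let $X=p\rho^{-1}$, and let $\chi$ be the characteristic vector
of $H$. We have shown that $wx$ sends exactly one state of $H$ into $X$
whenever $|x|<n$. So the functional $\nu\mapsto|H|\,\nu(X)-\nu(Q)$ vanishes on
$\chi wx$ for these $x$, and by Lemma~\ref{linear} it does so for all $x$. But
if $x$ merges $Q$, then $wx$ sends either none or all of the states of $H$
into $X$, a contradiction.\qed
\end{proof}

A short word $u$ may well increase the merging distances of most pairs. If it
did so for nearly all of them, we could use it repeatedly to build a word
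forbidden by Lemma~\ref{lifting}. The obstacle is that other pairs may get
closer to merging while $u$ is being read. We overcome this by interrupting
$u$ at a random moment and starting it afresh.

\begin{proposition}
\label{dense}
Let $\ell\ge n$ and $L\ge8h\ell$ be integers, and suppose that some pair has
merging distance greater than $L$. Then for every word $u$ with $|u|\le\ell$,
at least $L/(8h)$ pairs $e$ satisfy $0<d(eu)\le L$.
\end{proposition}

\begin{proof}
Say that a pair $e$ is \emph{ejected} if $d(eu)>L$. We refer to the integers
in $(\ell,L]$ as \emph{levels}, and call a level $j$ \emph{clear} if all pairs
of merging distance $j$ are ejected. A level $j$ that is not clear supplies a
pair $e$ with $d(e)=j$ and $0<j-\ell\le d(eu)\le L$. So we assume that fewer
than $L/(8h)$ levels are not clear, and derive a contradiction.

\smallskip
\emph{Step 1: a band of levels.}
Consider the \emph{windows} $(i\ell,(i+1)\ell]$ with
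$1\le i\le\lfloor L/\ell\rfloor-1$. Fewer than $L/(4h\ell)$ of them contain at
least $\ell/2$ levels that are not clear. The number of disjoint runs of $2h$
consecutive windows that we can form is at least
$$\frac{L/\ell-2}{2h}-1\ge\frac{L}{4h\ell}.$$
Hence there is a run $I=(t-h\ell,\,t+h\ell]\subseteq(\ell,L]$ in which every
window has more than $\ell/2$ clear levels. In particular, any $\ell$
consecutive levels of $I$ include a clear one.

For a pair $e$, let $\gamma(e)$ be the number of clear levels $j\in I$ with
$j\ge d(e)$, and put
$$V(e)=\kappa(e)\exp\frac{\gamma(e)}{12\ell},\qquad
\kappa(e)=\begin{cases}3/4&\text{if $e$ is ejected},\\
1&\text{otherwise}.\end{cases}$$

\emph{Step 2: a random word.}
For a word $v$, let $v[i]$ be its prefix of length $\min(i,|v|)$. Let $y$ be
any word with $|y|\le\ell$. Choose $i$ uniformly from $\{1,\dots,\ell\}$, and
let $x$ be $u$, $u[i]$, or $y[i]$ with probabilities $\frac12$, $\frac14$,
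and $\frac14$ respectively. We estimate $\E V(ex)$.

Suppose that $e$ is ejected. Then $V(eu)\le1$. Also,
$\gamma(ex)\le\gamma(e)+\ell$ for every value of $x$ by~\eqref{lipschitz}.
Therefore
\begin{equation}
\label{ejected}
\E V(ex)\le\tfrac12+\tfrac12\cdot\tfrac43\exp(\tfrac1{12})\,V(e)
\le\tfrac12+\tfrac34V(e).
\end{equation}

Suppose that $e$ is not ejected. For $v\in\{u,y\}$, let $a_v$ be the number of
clear levels $j\in I$ such that
$$\min_{0\le i\le\ell}d(ev[i])\le j<d(e).$$
Then $\gamma(ev[i])\le\gamma(e)+a_v$ for all $i$. A letter decreases the
merging distance by at most~1, so each of these $a_v$ levels equals $d(ev[i])$
for some $i\ge1$. Thus $ev[i]$ is ejected for at least $a_v$ of the $\ell$
values of $i$, and the mean of $V(ev[i])$ is at most
$V(e)\exp(\frac{a_v}{12\ell})(1-\frac{a_v}{4\ell})$. Adding up the three
possibilities for $x$ and using $1-z\le\exp(-z)$, we get
\begin{align}
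\frac{\E V(ex)}{V(e)}
&\le\frac34\exp\Bigl(\frac{a_u}{12\ell}\Bigr)\Bigl(1-\frac{a_u}{12\ell}\Bigr)
+\frac14\exp\Bigl(\frac{a_y}{12\ell}\Bigr)\Bigl(1-\frac{a_y}{4\ell}\Bigr)
\notag\\
&\le\frac34+\frac14\exp\Bigl(-\frac{a_y}{6\ell}\Bigr).\label{kept}
\end{align}
The last expression is at most~1, and it is at most $1-\frac1{30\ell}$ if
$a_y\ge1$.

\smallskip
\emph{Step 3: an extremal word.}
Choose a word $w$ that minimizes
$$\Phi(w)=\sum_{e:\ d(e)>t}V(ew);$$
this is possible because $\Phi$ takes finitely many values. Let $V(f)$ be the
largest term of this sum. We claim that $V(f)<30\ell n^2$.

Suppose not. Then $\gamma(f)>0$, so $d(f)\le t+h\ell$. Let $\gamma_0$ be the
number of clear levels in $(t,t+h\ell]$. Comparing $w$ with the empty word
gives $V(f)\le\frac{n^2}2\exp\frac{\gamma_0}{12\ell}$, whence
$$\gamma(f)\le\gamma_0+24\lambda\ell<\gamma_0+(h-1)\ell/2.$$
It follows that $d(f)>t-(h-1)\ell$. Thus the levels
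$d(f)-\ell,\dots,d(f)-1$ lie in $I$, and one of them is clear.

Let $y$ consist of the first $\ell$ letters of a shortest word merging $f$. If
$f$ is not ejected, then $a_y\ge1$ for $f$. So in either case
\eqref{ejected} and~\eqref{kept} give
$\E V(fx)\le\frac12+(1-\frac1{30\ell})V(f)$. They also show that each other
term of $\Phi(w)$ grows by at most $\frac12$ on average. Hence
$$\E\Phi(wx)\le\Phi(w)+\frac{n^2}4-\frac{V(f)}{30\ell}<\Phi(w),$$
contrary to the choice of $w$. The claim is proved.

Since $40\ell\le L<n^2$, the claim implies that every pair $e$ with $d(e)>t$
satisfies
$$\gamma(ew)<12\ell\ln(40\ell n^2)<48\lambda\ell<(h-1)\ell/2.$$
Therefore $d(ew)>t+\ell\ge t+n$ for all such $e$. This contradicts
Lemma~\ref{lifting}.\qed
\end{proof}

\section{Some short merging words}
\label{words}

We want to place two large fibres at the two states of a pair supplied by
Proposition~\ref{dense}, and then merge that pair. The word that creates one
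fibre may destroy the other. We show that in a long random product this cannot
happen every time, because the expected weight of a fibre is a bounded
martingale and so can drop only a few times on average.

\begin{proposition}
\label{doubling}
Let $\A$ be strongly connected, let $0<\varepsilon\le\frac12$, and let $K\ge1$,
$T\ge n$, and $L$ be integers such that
\begin{equation}
\label{size}
L\ge110\,h\lambda^{3/2}K\varepsilon^{-2}\,n\sqrt T.
\end{equation}
Suppose that some pair has merging distance greater than $L$, and that all
fibres of words of length at most $L$ have at most $K$ states. Then
$$s(2L)\ge(2-3\varepsilon)\,s(T).$$
\end{proposition}

\begin{proof}
Put $b=s(T)$. Arguing by contradiction, we fix a probability distribution
$\mu$ on $Q$ such that
\begin{equation}
\label{cap}
\mu(qw^{-1})<(2-3\varepsilon)b\quad\text{whenever $q\in Q$ and $|w|\le2L$}.
\end{equation}
Call two states $a,a'$ \emph{neighbours} if $0<d(\{a,a'\})\le L$.

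\smallskip
\emph{Step 1: a random product.}
Since $L<n^2$, inequality~\eqref{size} gives $\sqrt T<n$, and hence
$L\ge110hT$. Put $N=\lfloor L/(16hT)\rfloor$, so that $N\ge L/(32hT)$.

For $j=1,\dots,N$, choose $(w_j,q_j)$ as in Lemma~\ref{minimax} and choose a
state $z_j$ uniformly, all $2N$ choices being independent. Let $v_j$ be $w_j$
followed by a word of length less than $n$ that sends $q_j$ to $z_j$ and
depends only on these two states. Put
$$u_j=v_jv_{j-1}\cdots v_1,$$
with $u_0$ empty. New factors are added on the left, so
$Qu_0\supseteq Qu_1\supseteq\dots\supseteq Qu_N$. Also,
$|u_N|\le2TN\le L/(8h)$. Let $\F_j$ be the $\sigma$-algebra generated by the
choices with indices at most $j$.

Define
$$P_i=q_i(v_N\cdots v_{i+1}w_i)^{-1},\qquad y_i=z_iu_{i-1},\qquad
M_{i,j}=\E\bigl(\mu(P_i)\mid\F_j\bigr)\quad(i\le j\le N).$$
The word $u_N$ sends all states of $P_i$ to $y_i$. For fixed $i$, the sequence
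$M_{i,j}$ is a martingale with values in $[0,2b]$ by~\eqref{cap}. We say that
the index $i$ is \emph{heavy at time} $j\ge i$ if
$M_{i,j'}\ge(1-\varepsilon)b$ for all $j'$ with $i\le j'\le j$.

The choice $(w_i,q_i)$ is independent of all the others, so
Lemma~\ref{minimax} gives $\E(\mu(P_i)\mid\F_{i-1},z_i)\ge b$. Stop the
martingale when it first falls below $(1-\varepsilon)b$. If $\pi$ is the
conditional probability that it never does, then
$b\le(1-\varepsilon)b+2b\pi$. Thus
\begin{equation}
\label{heavy}
\Pr(\text{$i$ is heavy at time $N$}\mid\F_{i-1},z_i)\ge\varepsilon/2.
\end{equation}

\emph{Step 2: rich states.}
Let $\deg_j(a)$ be the number of neighbours of $a$ in $Qu_j$. Apply
Proposition~\ref{dense} to $u_N$ with $\ell=2TN$. Each two-element subset of
$Qu_N$ is the image of at most $K^2$ pairs, so for every outcome
\begin{equation}
\label{degrees}
\sum_{a\in Qu_N}\deg_N(a)\ge\frac L{4hK^2}.
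\end{equation}
The left-hand side is at most
$\sum_DD\cdot|\{a\in Qu_N\mid\deg_N(a)\ge D\}|$, where $D$ runs over the
$\lambda$ powers of two not exceeding $n$. We can therefore fix one such $D$
with the following property. Call a state $a$ \emph{rich at time} $j$ if
$a\in Qu_j$ and $\deg_j(a)\ge D$. Then, with probability at least $1/\lambda$,
at least
$$r=\frac L{4h\lambda K^2D}$$
states are rich at time $N$. In particular, $r\le n$. A state that is rich at
some time is rich at all earlier times.

Put
$$g=\Bigl\lfloor\frac{8\lambda n}{\varepsilon^3r}\Bigr\rfloor+1,\qquad
m=\Bigl\lceil\frac{4\lambda n}{\varepsilon D}\Bigr\rceil.$$
By~\eqref{size},
\begin{equation}
\label{room}
g(m+2)\le\frac{9\lambda n}{\varepsilon^3r}\cdot\frac{5\lambda n}{\varepsilon D}
=\frac{180h\lambda^3K^2n^2}{\varepsilon^4L}\le\frac L{64hT}\le\frac N2.
\end{equation}
The indices $i\in\{1,\dots,N\}$ divisible by $g$ are called \emph{markers}. A
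marker $i\le j$ \emph{serves} a state $a$ \emph{at time} $j$ if $i$ is heavy at
time $j$ and $y_i$ is a neighbour of $a$. Let $\sigma_j$ be the number of
states of $Qu_j$ that are served at time $j$; it is $\F_j$-measurable. We
estimate the mean of $\sigma=\sigma_0+\dots+\sigma_{N-1}$ in two ways.

\smallskip
\emph{Step 3: rich states are served most of the time.}
Fix a state $a$. Call a marker $i$ a \emph{trial} for $a$ if $a$ is rich but
not served at time $i-1$. This event belongs to $\F_{i-1}$. Given $\F_{i-1}$,
at a trial the state $y_i=z_iu_{i-1}$ is a neighbour of $a$ with probability at
least $D/n$. By~\eqref{heavy}, with conditional probability at least
$\varepsilon D/(2n)$ the marker $i$ serves $a$ at all times from $i$ to $N$, in
which case there is no further trial for $a$. By induction, there are more than
$m$ trials for $a$ with probability at most
$$\Bigl(1-\frac{\varepsilon D}{2n}\Bigr)^m\le\exp(-2\lambda)
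\le\frac1{2\lambda n}.$$
Consequently, with probability at least $1/(2\lambda)$, at least $r$ states are
rich at time $N$ and no state has more than $m$ trials.

Assume that this happens, and let $a$ be rich at time $N$. Split the times
$0,\dots,N-1$ into periods $[i-g,i-1]$, one for each marker $i$, and at most
one incomplete period. If $a$ is not served at some time in $[i-g,i-1]$, then
it is not served at time $i-1$, since no marker appears in between and
heaviness is never regained. So $i$ is a trial for $a$. Hence $a$ is not served
at no more than $g(m+1)$ times, which is at most $N/2$ by~\eqref{room}. Thus
$\sigma\ge rN/2$, and we conclude that
\begin{equation}
\label{lower}
\E\sigma\ge\frac{rN}{4\lambda}.
\end{equation}

\emph{Step 4: served states force drops.}
For $0\le j<N$, let $B_j$ be the event that $y_{j+1}$ is served at time $j$ and
the index $j+1$ is heavy at time $j+1$. This event belongs to $\F_{j+1}$. Since
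$y_{j+1}=z_{j+1}u_j$ with $z_{j+1}$ uniform, \eqref{heavy} gives
$$\Pr(B_j\mid\F_j)\ge\frac{\sigma_j}n\cdot\frac\varepsilon2.$$

Suppose that $B_j$ occurs, and let $i$ be the least marker serving $y_{j+1}$ at
time $j$. The states $y_i$ and $y_{j+1}$ are distinct and are merged by a word
$x$ with $|x|\le L$. Whatever the remaining choices are, the sets $P_i$ and
$P_{j+1}$ are therefore disjoint and lie in one fibre of $u_Nx$. Applying
\eqref{cap} and taking conditional expectations, we obtain
$$M_{i,j+1}+M_{j+1,j+1}\le(2-3\varepsilon)b.$$
Both $M_{j+1,j+1}$ and $M_{i,j}$ are at least $(1-\varepsilon)b$, so
$M_{i,j+1}\le M_{i,j}-\varepsilon b$. In other words, whenever $B_j$ occurs,
the martingale of some marker drops by at least $\varepsilon b$ at step $j+1$.

Martingale increments are orthogonal, and $\mu(P_i)$ lies in $[0,2b]$. Hence
$$\sum_{j=i}^{N-1}\E(M_{i,j+1}-M_{i,j})^2\le\operatorname{Var}\mu(P_i)\le b^2.$$
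So each marker has at most $\varepsilon^{-2}$ such drops on average. There are
at most $N/g$ markers, whence
$$\frac\varepsilon{2n}\,\E\sigma\le\sum_{j=0}^{N-1}\Pr(B_j)
\le\frac N{g\varepsilon^2}.$$
By the choice of $g$, this gives
$\E\sigma\le2nN/(g\varepsilon^3)<rN/(4\lambda)$, which
contradicts~\eqref{lower}.\qed
\end{proof}

Iterating Proposition~\ref{doubling} yields a statement somewhat stronger than
Theorem~\ref{main}.

\begin{theorem}
\label{trichotomy}
There is an absolute constant $C_0$ with the following property. Let $\A$ be a
strongly connected synchronizing automaton with $n\ge2$ states, let $k\ge2$ be
a power of two, let $K\ge1$ be an integer, and put
$$\Lambda=C_0K^2k^5\,n^{2-1/k}\log^5n.$$
Then at least one of the following holds:

\emph{(a)} a word of length at most $\Lambda$ merges some $K+1$ states;

\emph{(b)} every pair has merging distance at most $\Lambda$;

\emph{(c)} $s(\Lambda)>(k-1)/n$.
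\end{theorem}

\begin{proof}
Write $k=2^i$, and put $\varepsilon=1/(2ik)$ and
$R=110h\lambda^{3/2}K\varepsilon^{-2}$. Define
$$t_0=n,\qquad L_j=\bigl\lceil Rn\sqrt{t_j}\,\bigr\rceil,\qquad t_{j+1}=2L_j.$$
Then $n\le t_{j+1}\le3Rn\sqrt{t_j}$, and induction gives
$t_j\le9R^2n^{2-2^{-j}}$. We have $R^2=O(K^2i^4k^4\lambda^5)$ and $i^4=O(k)$.
So for a suitable $C_0$, all of $t_0,\dots,t_i$ are at most $\Lambda$.

If (a) and (b) both fail, then Proposition~\ref{doubling} applies with $T=t_j$
and $L=L_j$ for each $j<i$. Since $s(t_0)\ge1/n$, we obtain
$$n\,s(\Lambda)\ge(2-3\varepsilon)^i\ge k\bigl(1-\tfrac32i\varepsilon\bigr)
=k-\tfrac34,$$
and (c) holds.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
First let $\A$ be strongly connected, and apply Theorem~\ref{trichotomy} with
$K=k$. In case (a) we have $T_k(\A)\le\Lambda$. In case (b) any $k$ states can
be merged, two at a time, in at most $(k-1)\Lambda$ steps. In case (c) we take
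the uniform distribution in the definition of $s(\Lambda)$ and find a word of
length at most $\Lambda$ that has a fibre with more than $k-1$ states. Thus
$T_k(\A)\le k\Lambda$, as required.

In general, the states reachable from every state form a strongly connected
synchronizing subautomaton. If it has at least $k$ states, we apply the
previous paragraph to it. Otherwise we take any $k$ states of $\A$, send them
into the subautomaton one after another in at most $kn$ steps, and merge their
images there in at most $k^3$ steps.\qed
\end{proof}

\begin{corollary}
\emph{(a)} For all $k$ with $2\le k\le n$, we have
$T_k(\A)=O(k^8n^{2-1/(2k)}\log^5n)$.

\emph{(b)} If $n$ is large enough, then some word of length at most
$n^2/\log n$ merges at least $\log n/(30\log\log n)$ states of $\A$.
\end{corollary}

\begin{proof}
For (a), round $k$ up to a power of two and apply Theorem~\ref{main}. If that
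power exceeds $n$, then $n<2k$ and the trivial bound $kn^2/2\le k^2n$ suffices.
For (b), let $k$ be the largest power of two not exceeding
$\log n/(15\log\log n)$. Then $n^{1/k}\ge\log^{15}n$, so
$T_k(\A)\le Cn^2/\log^2n$.\qed
\end{proof}

\section{Limitations}
\label{limits}

Cases (b) and (c) of Theorem~\ref{trichotomy} give what one would like to have
for the \v{C}ern\'y problem. In either case, every set $S$ with
$|S|\ge\max\{2,n/(k-1)\}$ contains two states that are merged by a word of
length at most $\Lambda$; in case (c), take the uniform distribution on $S$ in
the definition of $s(\Lambda)$. Repeating this step produces a word of length
at most $n\Lambda$ whose image has fewer than $\max\{2,n/(k-1)\}$ states. For
fixed $k$ and $K=\lceil n^{1/(4k)}\rceil$, that length is
$O(n^{3-1/(2k)}\log^5n)$.

We have not been able to reach the same conclusion in case (a), since a large
fibre may consist of states that the current image rarely occupies. The bound
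on the fibres is used only once, in the passage from pairs of states to their
images in~\eqref{degrees}. If Proposition~\ref{doubling} could be proved
without that bound and without the factor $K$ in~\eqref{size}, then taking $k$
of order $\log n/\log\log n$ would bound the reset length by
$O(n^3\log\log n/\log n)$. A reset bound of the form $O(n^{3-c})$ would also
require a saving in the exponent that does not shrink as $k$ grows. We leave
both questions open.

\end{document}
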